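\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Global stability and self-sustained oscillations for the Doi-Edwards equation without independent alignment.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long time behaviour of the nonlinear Doi-Edwards equation at the physical value of the retraction parameter, for flows of arbitrary strength. In every steady planar flow, every steady extensional flow and every simple shear flow with a bounded time dependent rate, all solutions converge exponentially to a single one. In the steady cases, the stationary probability density is thus unique and globally stable. Convergence fails for general three-dimensional flows: for an open set of constant velocity gradients, there is a non constant time periodic solution. The convergence follows from two maximum principles, one of them for timelike curves in a Minkowski space. The periodic solutions come from Schauder's theorem and a high frequency limit.
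\end{abstract}

\begin{flushleft}
Keywords: Polymer melts; Doi-Edwards equation; Global stability; Fading memory; Periodic solutions.
\end{flushleft}

\section{Introduction}\label{S1}

In the theory of Doi and Edwards \cite{DE}, each molecule of a polymer melt is confined to a tube formed by its neighbours. The tube is deformed by the flow. The chain diffuses along the tube, and it retracts inside the tube so as to keep a constant length. Its ends create new tube segments with random orientations.

We label the points of the chain by $s\in[-1,1]$, and we denote by $u$ the tangent vector, which lies in the unit sphere $S_2$ of $\R^3$. In a homogeneous flow with traceless velocity gradient $\kappa(t)$, the probability density $F(t,s,\cdot)$ of $u$ satisfies, in dimensionless form,
\begin{align}
&\partial_tF-\partial_s^2F+\partial_u\cdot(\mathcal{G}F)-\epsilon F\,\kappa:u\otimes u+\partial_s(vF)=0,\label{eq}\\
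&v(t,s)=\epsilon\int_0^s\int_{S_2}F(t,s',u)\,\kappa:u\otimes u\,d\mu\,ds'.\label{vel}
\end{align}
Here $\mathcal{G}=\kappa u-(\kappa:u\otimes u)u$, $d\mu$ is the surface measure, and $v$ is the retraction velocity, measured from the centre of the chain. The two ends are isotropic and cannot be told apart, so that
\begin{equation}\label{bc}
F(t,\pm1,u)=\frac1{4\pi},\qquad F(t,-s,-u)=F(t,s,u).
\end{equation}
Up to a constant factor and a pressure, the stress is
$$\Sigma(t)=\int_0^1\int_{S_2}F\,u\otimes u\,d\mu\,ds .$$
The model of Doi and Edwards corresponds to $\epsilon=1$ (see \cite{Doi} and \cite[Chapter 7]{DE}). The value $\epsilon=0$ gives the Independent Alignment Approximation, a linear equation whose solutions forget their initial data exponentially fast. The flow curve, the response to an oscillatory test and the constitutive law itself are meaningful only if such a loss of memory takes place. This paper asks whether it does for $\epsilon=1$.

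Well-posedness of the nonlinear evolution problem was studied by Ciuperca, Heibig and Palade \cite{CHP}. The closest earlier work is that of Ciuperca and Heibig \cite{CH}. For constant $\kappa$ and $|\epsilon|<\epsilon_0(\kappa)$, they construct a stationary solution and deduce its uniqueness from the convergence of the evolution towards it. They leave large $\epsilon$ open. For an integral version of the model coupled with the Navier-Stokes equations, Chupin \cite{Chu} proved global existence in two dimensions, and Luo and Yin \cite{LY} treated small data. We know of no result on the long time behaviour for $\epsilon=1$ beyond slow flows. For dumbbell models in a homogeneous flow the kinetic equation is linear, and entropy methods apply \cite{JLLO}. Periodic regimes are known for nematic polymers (see for instance \cite{HLL}), where they are due to an interaction potential which is absent from \eqref{eq}.

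One difference in the setting must be pointed out. In \cite{CHP,CH} the chain is $[0,1]$ and the integral \eqref{vel} starts from one of its ends. We follow the original convention, used also in \cite{Chu,LY}, where it starts from the centre. For densities even in $u$, our problem is the equation of \cite{CH} on $[0,1]$ with a Neumann condition at $s=0$ in place of the Dirichlet one. Our proofs use the symmetry \eqref{bc}, and we make no claim about the variant anchored at an end.

The answer depends on the geometry of the flow. Memory is lost exponentially in simple shear, in steady extension and in all steady planar flows, however strong they are. On the other hand, some steady three-dimensional flows sustain a periodic oscillation of the stress. So at $\epsilon=1$ there is no convergence theorem valid for all constant $\kappa$.

Both results are governed by one scalar function: the mean length $m(t,t')$, at time $t$, of a unit segment created isotropically at time $t'$. In Section \ref{S3} we show that the initial segments disappear exponentially fast, so that memory can persist only through $v$. In Section \ref{S4} we give two conditions on $m$ under which it does not. The main one is that $m$ have Lorentzian signature. A solution then defines a moving timelike curve, and the largest spacelike separation between two such curves decays. In Section \ref{S5} we check that each of the flows listed above satisfies one of the two conditions. In Section \ref{S6} we consider flows with closed streamlines for which $m$ is not Lorentzian. We modulate the length of the chain periodically, obtain a periodic solution from Schauder's theorem, and prove that the modulation selected by the fixed point vanishes when the flow is fast.

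Several tools are borrowed. Lemma \ref{mem} is a minorization argument in the manner of Doeblin. Two-point maximum principles are classical for curve shortening \cite{Hui}. Kernels of hyperbolic type are studied in \cite{MP}, and Lemma \ref{eucl} uses an idea of Schoenberg \cite{Sch}. Lemma \ref{ren} adapts the $L^1$ contraction of the renewal equation \cite{Per}. A feedback which vanishes on the desired orbit is a familiar device in control theory \cite{Pyr}.

\section{Functional setting and main results.}\label{S2}

We assume that $\epsilon>0$ and that $\kappa$ is traceless, continuous and bounded on $\R$. We write $|\cdot|$ for the Euclidean norm and for the operator norm. For a function $H$ of $s\in[-1,1]$ with values in a Banach space, $\|H\|$ is the supremum norm. Thus $\|F\|=\sup_s\|F(s)\|_{L^1(S_2)}$.

\begin{definition}
Let $\PP$ be the set of $F\in C([-1,1];L^1(S_2))$ which satisfy \eqref{bc} and are such that every $F(s)$ is a probability density. A solution on a time interval $J$ is a function $F\in C(J;\PP)$ satisfying \eqref{eq}-\eqref{vel} in the sense of distributions.
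\end{definition}

Every initial datum in $\PP$ gives a unique global solution (Lemma \ref{wp}). Our first result is:

\begin{theorem}\label{T1}
Assume that one of the following holds:
\begin{itemize}
\item[(i)] (planar flows) $\epsilon=1$, $\kappa$ is constant and $\kappa e_3=\kappa^Te_3=0$;
\item[(ii)] (extensional flows) $\epsilon>0$, $\kappa$ is constant and symmetric;
\item[(iii)] (shear histories) $0<\epsilon<2$ and $\kappa(t)=\dot\gamma(t)\,e_1\otimes e_2$.
\end{itemize}
Then there is exactly one solution $F_*$ defined for all $t\in\R$. There exist $C,\alpha>0$ such that, for any $t_0$, every solution on $[t_0,\infty)$ satisfies
\begin{equation}\label{conv}
\|F(t)-F_*(t)\|\le Ce^{-\alpha(t-t_0)} .
\end{equation}
If $\kappa$ is constant, $F_*$ is stationary, and it is the only stationary solution in $\PP$. If $\kappa$ is periodic, $F_*$ has the same period.
\end{theorem}

For the second result we set, for $b>0$,
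$$\kappa_b=\begin{pmatrix}0&-\sqrt{1+b^2}&b\\ \sqrt{1+b^2}&0&0\\ b&0&0\end{pmatrix}.$$
This is a rotation about $e_3$ superposed on a strain in the plane $(e_1,e_3)$.

\begin{theorem}\label{T2}
Let $\epsilon=1$ and let $b$ be large enough. There exist $\omega_0,\delta_0>0$ and an open set $\mathcal{O}$ of traceless matrices, containing $\omega\kappa_b$ for all $\omega\ge\omega_0$, with the following property. For every constant $\kappa\in\mathcal{O}$ there is a time periodic solution such that
\begin{equation}\label{osc}
\min_t\ \kappa_b:\Sigma(t)<-\delta_0,\qquad \max_t\ \kappa_b:\Sigma(t)>\delta_0 .
\end{equation}
\end{theorem}

Such a solution does not converge. Its time translates are also solutions on $\R$, so the whole past history of the flow does not determine the stress. We do not study the stability of these periodic solutions.

\section{Some properties of the evolution problem.}\label{S3}

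Put $K=\epsilon\sup_t|\kappa(t)|$. In this section the constants $C,\delta>0$ depend only on $\epsilon$ and $K$, unless otherwise stated.

Define $E(t,t')$ by $\partial_tE=\kappa(t)E$ and $E(t',t')=Id$. For a matrix $E$ of determinant one, let $\Pi(E)$ act on densities or measures by
$$\langle\Pi(E)F,\varphi\rangle=\int_{S_2}\varphi\Big(\frac{Eu}{|Eu|}\Big)|Eu|^\epsilon F\,d\mu .$$
This is a group action by positive operators, and the norm of $\Pi(E)$ on $L^1$ is at most $|E|^\epsilon$. The operators $\Pi(E(t,t'))$ solve the first order equation $\partial_tF+\partial_u\cdot(\mathcal{G}F)=\epsilon F\kappa:u\otimes u$. Set
$$G(t)=\Pi(E(0,t))F(t),\qquad g(t)=\Pi(E(0,t))\frac1{4\pi},\qquad \ell(t)=|E(t,0)u|^\epsilon ,$$
and $\A_vH=\partial_tH-\partial_s^2H+\partial_s(vH)$. The problem becomes
\begin{equation}\label{lag}
\A_vG=0,\qquad G(t,\pm1)=g(t),\qquad v=\int_0^s\langle G,\dot\ell(t)\rangle\,ds',
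\end{equation}
and the mass of $F(t,s)$ is $\langle G,\ell(t)\rangle$. The kernel announced in the introduction is
\begin{equation}\label{ker}
m(t,t')=\langle g(t'),\ell(t)\rangle=\frac1{4\pi}\int_{S_2}|E(t,t')u|^\epsilon d\mu\ \ge\ \frac{|E(t,t')|^\epsilon}{1+\epsilon}.
\end{equation}
The inequality holds because $|Eu|\ge|E|\,|u\cdot e|$ for some unit vector $e$.

We recall some classical linear facts. Let $v$ and $\partial_sv$ be continuous and bounded by $K$. Consider
$$\A_vH=\partial_sR,\qquad H(t_0)=H_0,\qquad H(t,\pm1)=\varphi(t),$$
with continuous data taking values in a Banach space, not necessarily compatible at the corners. The Dirichlet heat kernel gives $\|e^{t\partial_s^2}\partial_sR\|\le Ct^{-1/2}\|R\|$. By Duhamel's formula there is a unique bounded solution, and on $[t_0,t_0+1]$
\begin{equation}\label{lin}
\sup\|H\|\le C\big(\|H_0\|+\sup\|\varphi\|+\sup\|R\|\big).
\end{equation}
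Suppose that $R=0$. By the maximum principle, $H$ stays in any closed convex cone containing the data. If $\varphi$ is $C^1$, then $\partial_sH$ is continuous for $t>t_0$, $|s|\le1$, with bounds depending only on $K$, $t-t_0$ and the norms of the data.

\begin{lemma}\label{wp}
Every datum in $\PP$ at time $t_0$ gives a unique solution on $[t_0,\infty)$. Its velocity is odd in $s$, and $|v|,|\partial_sv|\le K$. Any two solutions satisfy
$$\|F^1(t)-F^2(t)\|\le Ce^{C(t-t_0)}\|F^1(t_0)-F^2(t_0)\| .$$
\end{lemma}

\begin{proof}
The map $G\mapsto vG$ is a continuous quadratic map on $C([-1,1];L^1)$. Hence Duhamel's formula and the contraction principle give a unique local solution of \eqref{lag}. It is non negative by the maximum principle and symmetric by uniqueness, so $v$ is odd. We have $\A_v\langle G,\ell\rangle=\partial_sv=\A_v1$, so $\langle G,\ell\rangle=1$. This bounds $G$ on bounded time intervals and gives the bounds on $v$. The solution is therefore global. The last estimate follows from Duhamel's formula and Gronwall's lemma on successive unit intervals, the origin of time being placed at the beginning of each one.
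\end{proof}

The next lemma says that old segments are expelled faster than the flow can stretch them.

\begin{lemma}\label{mem}
Let $v$ be the velocity of a solution on $[t_0,\infty)$. Let $\A_v\Theta=0$, $\Theta(t_0)=1$ and $\Theta(t,\pm1)=0$. Then
\begin{equation}\label{theta}
|E(t,t_0)|^\epsilon\,\|\Theta(t)\|\le Ce^{-\delta(t-t_0)} .
\end{equation}
Consequently, any $L^1$ valued solution of $\A_vH=0$, $H(t,\pm1)=0$ satisfies
\begin{equation}\label{old}
\|\Pi(E(t,0))H(t)\|\le Ce^{-\delta(t-t_0)}\|\Pi(E(t_0,0))H(t_0)\| .
\end{equation}
\end{lemma}

\begin{proof}
Since $0\le\Theta\le e^{K(t-t_0)}$, we may fix $t\ge t_0+1$. For $t_0\le t'\le t$ put $N(t')=|E(t,t')|^\epsilon$ and
$$W(t',s)=\langle G(t',s),\ell(t)\rangle=\int_{S_2}|E(t,t')u|^\epsilon F(t',s,u)\,d\mu .$$
In the variables $(t',s)$ we have $\A_vW=0$, $0\le W\le N$, $W(t',\pm1)=m(t,t')$ and $W(t,\cdot)=1$.

Let $H\ge0$ solve $\A_vH=0$ on $[t_1,t_1+1]\subset[t_0,t]$, with boundary values at least $1$. Then $e^{K(t'-t_1)}H$ is a supersolution for $\partial_{t'}-\partial_s^2+v\partial_s$. With $\beta=K+3$, the function $e^{3\beta(t'-t_1-1)+\beta(s-1)}-e^{-3\beta}$ is a subsolution which lies below it on the parabolic boundary. Hence $H(t_1+1)\ge e^{-K}(e^{-2\beta}-e^{-3\beta})$.

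Now $\log N$ is $K$-Lipschitz. In view of \eqref{ker}, there is $\eta\in(0,1)$, depending only on $\epsilon$ and $K$, such that any solution $H\ge0$ with boundary values $a\,m(t,\cdot)$, $a>0$, satisfies
\begin{equation}\label{doe}
H(t_1+1)\ge\eta aN(t_1+1)\ge\eta aW(t_1+1).
\end{equation}
Taking $H=W$ and $t_1=t_0$, we find $N(t_0)\Theta\le CW$ at time $t_0+1$. If $N(t_0)\Theta\le aW$ at a time $t_1$, this remains true later. By \eqref{doe} for $H=aW-N(t_0)\Theta$, it holds at time $t_1+1$ with $(1-\eta)a$ in place of $a$. Iterating and using $W(t,\cdot)=1$, we get \eqref{theta}. Since the Dirichlet propagator of $\A_v$ is a positive operator in $s$ alone, \eqref{old} follows.
\end{proof}

We now single out the solutions made only of segments created at the ends.

\begin{definition}
Let $T>0$. A solution on $[T,\infty)$ is called renewed if
$$G(t,s)=\int_{[0,t]}g(t')\,p(t,s,dt'),$$
where the $p(t,s,\cdot)$ are non negative measures, even in $s$, with the following property. For every continuous $\varphi$ with values in a Banach space, $H=\int\varphi\,dp$ is a continuous solution of $\A_vH=0$, $H(t,\pm1)=\varphi(t)$.
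\end{definition}

\begin{lemma}\label{red}
Assume that there are $C_1,\delta_1>0$, independent of $T$ and of the choice of the origin of time, such that any two renewed solutions on $[T,\infty)$ satisfy
\begin{equation}\label{dv}
\|v^1(t)-v^2(t)\|\le C_1e^{-\delta_1(t-T)} .
\end{equation}
Then the conclusions of Theorem \ref{T1} hold.
\end{lemma}

\begin{proof}
For any two solutions on $[T,\infty)$ we have $\A_{v^1}(G^1-G^2)=-\partial_s\big((v^1-v^2)G^2\big)$. Split the right-hand side according to the intervals $J_j=[T+j,T+j+1]\cap[T,t]$. We apply \eqref{lin} on $J_j$, after composing with $\Pi(E(T+j,0))$, and \eqref{old} afterwards. This gives
\begin{equation}\label{duh}
\|F^1(t)-F^2(t)\|\le Ce^{-\delta(t-T)}+C\sum_{0\le j<t-T}e^{-\delta(t-T-j)}\sup_{J_j}\|v^1-v^2\| .
\end{equation}
For renewed solutions, \eqref{dv} bounds the right-hand side by $C_2e^{-\delta_2(t-T)}$, with $\delta_2>0$.

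Let now $F$ be any solution on $[0,\infty)$, and let $T>0$. Consider the solution of $\A_vH=0$ with $H(0)=0$ and boundary values $\varphi$. Its value at $(T,s)$ is a positive linear form in $\varphi$, which we write $\int\varphi\,dp_0(s)$. Then $G(T)=\int g\,dp_0+H^0(T)$, where $H^0\ge0$ is the solution with datum $G(0)$ and zero boundary values. Put
$$p(T,s)=p_0(s)+\langle H^0(T,s),\ell(T)\rangle\,\delta_T ,$$
and let $\tilde F$ be the solution with $\tilde G(T)=\int g\,dp(T)$. It is renewed, the measures $p(t)$ being defined for $t>T$ by solving the linear equation with velocity $\tilde v$. By \eqref{old}, $\|F(T)-\tilde F(T)\|\le Ce^{-\delta T}$.

By Lemma \ref{wp}, any two solutions on $[0,\infty)$ therefore satisfy
$$\|F^1(t)-F^2(t)\|\le Ce^{-\delta T+C(t-T)}+C_2e^{-\delta_2(t-T)},\qquad 0<T\le t .$$
Taking for $t-T$ a small fixed fraction of $t$, we obtain a bound $C_3e^{-\alpha t}$. The same holds from any initial time. Hence solutions started at the times $-n$ form a Cauchy sequence, locally uniformly in $t$. The limit $F_*$ is a solution on $\R$ and satisfies \eqref{conv}. Letting $t_0\to-\infty$ in \eqref{conv} shows that it is the only one. So it is invariant under every time translation which preserves $\kappa$.
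\end{proof}

\begin{remark}
We always have $\|v^1-v^2\|\le K\|F^1-F^2\|$. Thus \eqref{duh} alone gives \eqref{conv} for an arbitrary flow when $\epsilon\le1$ and $K$ is below an absolute constant. This is the counterpart of the convergence result of \cite{CH}.
\end{remark}

\section{Two sufficient conditions for convergence.}\label{S4}

We say that $m$ is \emph{of hyperbolic type} (see \cite{MP}) if it is symmetric and if the quadratic form $\sum c_ic_j\,m(t_i,t_j)$, defined on finite combinations $\sum c_i\delta_{t_i}$, is non positive on some hyperplane.

In that case the form has no positive definite plane. Since $m(0,0)=1$, it is non positive on the orthogonal of $\delta_0$. This means that $m(t,0)m(t',0)-m(t,t')$ is a positive semidefinite kernel. Hence it equals $(y(t),y(t'))_{\mathcal{H}}$ for a curve $y$ in a Hilbert space $\mathcal{H}$. The curve is $C^1$, because the kernel has a continuous mixed derivative. On $\R\oplus\mathcal{H}$ define
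$$Q(a\oplus x,a'\oplus x')=aa'-(x,x')_{\mathcal{H}},\qquad Y(t)=m(t,0)\oplus y(t).$$
Then
\begin{equation}\label{mink}
Q(Y(t),Y(t'))=m(t,t'),\qquad Q(Y,Y)=1,\qquad Q(Y,\dot Y)=0,\qquad |Q(\dot Y,\dot Y)|\le C .
\end{equation}
The last quantity is indeed $|\partial_t\partial_{t'}m|$ on the diagonal, which is bounded in terms of $\epsilon$ and $K$. On the $Q$-orthogonal $Y(t)^\perp$, the form $-Q$ is a scalar product.

\begin{lemma}\label{lor}
If $m$ is of hyperbolic type, then \eqref{dv} holds, with constants depending only on $\epsilon$ and $K$.
\end{lemma}

\begin{proof}
For $i=1,2$ and $0\le s\le1$, set $Z^i=\int Y\,dp^i$ and $\Phi^i=\int_0^sZ^i\,ds'$. Since $Z^i$ is even and $v^i(t,0)=0$,
$$\partial_t\Phi^i+v^i\partial_s\Phi^i=\partial_s^2\Phi^i,\qquad \partial_s\Phi^i(t,1)=Y(t).$$
By \eqref{mink}, $Q(Y(r),Z^i)=\langle G^i,\ell(r)\rangle$ for all $r$. Therefore, at time $t$,
$$Q(Y,Z^i)=1,\qquad Q(Y,\Phi^i)=s,\qquad Q(\dot Y,\Phi^i)=v^i .$$
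Also $Q(\Phi^i,\Phi^i)\ge0$, since $m>0$ and $p^i\ge0$. For $(s_1,s_2)\in[0,1]^2$ define
$$X=\Phi^1(t,s_1)-\Phi^2(t,s_2),\qquad d(t,s_1,s_2)=-Q(X,X).$$
We note three properties of $d$.

First, write $\Phi^i=s_iY+x_i$ with $x_i\in Y^\perp$. Then $-Q(x_i,x_i)\le s_i^2$, so that
\begin{equation}\label{d1}
d\le(s_1+s_2)^2-(s_1-s_2)^2=4s_1s_2 .
\end{equation}
Second, write $\partial_i=\partial/\partial s_i$. On the side $s_1=1$ we have $\partial_1d=-2Q(X,Y)=-2(1-s_2)$, and similarly on the side $s_2=1$. Thus
\begin{equation}\label{d2}
\partial_id\le0\quad\text{for }s_i=1 .
\end{equation}
Third, let $\mathcal{B}=\partial_t+v^1(t,s_1)\partial_1+v^2(t,s_2)\partial_2-(\partial_1+\partial_2)^2$. The vector $X'=Z^1(t,s_1)-Z^2(t,s_2)$ lies in $Y^\perp$, and a direct computation gives
\begin{equation}\label{d3}
\mathcal{B}d=2Q(X',X')\le0 .
\end{equation}

Take $\beta=K+1$, $\delta=e^{-2\beta}$ and $\psi=5e^{-\delta(t-T)}\big(2-e^{-\beta(s_1+s_2)}\big)$. Then $\psi>0$, $\partial_i\psi>0$, and
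$$\mathcal{B}\psi\ge5e^{-\delta(t-T)}\big[-2\delta+(4\beta^2-2K\beta)e^{-2\beta}\big]>0 .$$
By \eqref{d1}, $d<\psi$ at time $T$ and on the sides $s_1s_2=0$. A first point of contact between $d$ and $\psi$ cannot lie on a side $s_i=1$, by \eqref{d2}. It cannot be interior, by \eqref{d3}. Hence $d\le10e^{-\delta(t-T)}$.

Finally, for $s_1=s_2$ both $X$ and $\dot Y$ belong to $Y^\perp$. The Cauchy-Schwarz inequality gives $|v^1-v^2|=|Q(\dot Y,X)|\le C\sqrt d$.
\end{proof}

The second condition concerns constant $\kappa$. We then write $m(t,t')=m(t-t')$.

\begin{lemma}\label{ren}
Assume that, for some $\lambda\ge0$, the function $\tilde m(\tau)=e^{-\lambda\tau}m(\tau)$ has a finite positive limit at $+\infty$, and that
\begin{equation}\label{R}
\int_0^\infty(\tilde m')_+\,d\tau\le\tfrac12\,\tilde m(\infty).
\end{equation}
Then \eqref{dv} holds, with constants depending only on $\epsilon$ and $\kappa$.
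\end{lemma}

\begin{proof}
For $a\ge0$, \eqref{R} gives
$$\int_a^\infty|\tilde m'|=2\int_a^\infty(\tilde m')_+-\tilde m(\infty)+\tilde m(a)\le\tilde m(a).$$
Define
$$w^i(t,s,r)=\partial_r\big[e^{-\lambda r}\langle G^i(t,s),\ell(r)\rangle\big]=\int e^{-\lambda t'}\tilde m'(r-t')\,p^i(t,s,dt').$$
Since $\int m(t-t')\,p^i(t,s,dt')=1$, we have
\begin{equation}\label{w}
\int_t^\infty|w^i|\,dr\le e^{-\lambda t},\qquad w^i(t,s,t)=e^{-\lambda t}(\partial_sv^i-\lambda).
\end{equation}
For fixed $r$, the function $\phi=\int_0^s(w^1-w^2)\,ds'$ satisfies
$$(\partial_t-\partial_s^2+v^1\partial_s)\phi=-(v^1-v^2)w^2,\qquad \phi|_{s=0}=0,\qquad\partial_s\phi|_{s=1}=0 .$$
Moreover $\phi(t,s,t)=e^{-\lambda t}(v^1-v^2)$.

For $\eta>0$ and $T\le t\le R$, put $n=\int_t^R\big(\sqrt{\phi^2+\eta^2}-\eta\big)dr$. By convexity and \eqref{w},
$$(\partial_t-\partial_s^2+v^1\partial_s)n\le\eta-e^{-\lambda t}|v^1-v^2|+|v^1-v^2|\int_t^R|w^2|\,dr\le\eta .$$
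The function $n$ satisfies the same boundary conditions as $\phi$, and $n(T,s)\le2se^{-\lambda T}$. Let $\Theta$ be as in Lemma \ref{mem}, with $v=v^1$ and $t_0=T$. Then $\int_0^s\Theta\,ds'$ solves the homogeneous equation with these boundary conditions. By comparison, $n\le2e^{-\lambda T}\int_0^s\Theta\,ds'+\eta(t-T)$.

Let $\eta\to0$ and then $R\to\infty$. Since $e^{\lambda\tau}\le Cm(\tau)\le C|e^{\tau\kappa}|^\epsilon$ for $\tau\ge0$, estimate \eqref{theta} yields
$$\int_t^\infty e^{\lambda t}|\phi(t,s,r)|\,dr\le Ce^{-\delta(t-T)} .$$
As $|m'|+|m''|\le Cm$, the integrand is uniformly Lipschitz in $r\in[t,t+1]$. Its value at $r=t$, which is $|v^1-v^2|$, is therefore at most $Ce^{-\delta(t-T)/2}$.
\end{proof}

\section{Proof of the convergence result.}\label{S5}

Suppose that $E$ has singular values $1$ and $\sqrt{1+\sigma^2}\pm\sigma$, with $\sigma\ge0$. This is the case for planar deformations. Then $4\sigma^2=\operatorname{tr}(E^TE)-3$ and
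$$\Delta(r):=\det(Id+rE^TE)=(1+r)\big((1+r)^2+4r\sigma^2\big).$$
We denote by $f_\epsilon(\sigma)$ the mean of $|Eu|^\epsilon$ over $S_2$, and we write $f=f_1$.

\begin{lemma}\label{eucl}
Let $0<\epsilon<2$. If $m(t,t')=f_\epsilon(|x(t)-x(t')|)$ for a curve $x$ in $\R^2$, then $m$ is of hyperbolic type.
\end{lemma}

\begin{proof}
Integrate $|E\xi|^\epsilon=c_\epsilon\int_0^\infty(1-e^{-r|E\xi|^2/2})\,r^{-1-\epsilon/2}dr$ against the standard Gaussian measure in $\xi\in\R^3$. We get
$$f_\epsilon(\sigma)=c'_\epsilon\int_0^\infty\big(1-\Delta(r)^{-1/2}\big)r^{-1-\epsilon/2}dr,\qquad c'_\epsilon>0 .$$
For $a>0$, the kernel $(a+|x-x'|^2)^{-1/2}$ is a mixture of Gaussian kernels, hence positive semidefinite. Therefore $\sum c_ic_jm(t_i,t_j)\le0$ whenever $\sum c_i=0$.
\end{proof}

For $\epsilon=1$ we need precise formulas. In the next two lemmas, integrals over $x\in[0,1]$ are written with the abbreviations $a=1-x^2$ and $R=\sqrt{1+\sigma^2a^2}$.

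\begin{lemma}\label{form}
We have
\begin{align}
2f(\sigma)&=1+\int_0^1\frac{1+2\sigma^2a}{R}\,dx,\label{f1}\\
h(\sigma):=f(\sigma)-\sqrt{1+\sigma^2}&=\int_0^1\frac{x^2}{(1+x)^2}\,\frac{\sigma^2a^2}{R^3}\,dx,\label{f2}\\
2\big(f(\sigma)-\sigma\big)&=\sqrt{1+\sigma^2}-\sigma+\int_0^1\frac{x+(\sigma a+R)^{-2}}{1+x}\,\frac{dx}R .\label{f3}
\end{align}
Moreover, for $\sigma>0$,
\begin{equation}\label{hb}
0<h(\sigma)\le\int_0^\infty(h')_+\le\frac1{10},\qquad h(\sigma)\le\frac{\operatorname{arcsinh}\sigma}{4\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
The number $f(\sigma)$ is Carlson's integral $R_G$ evaluated at the eigenvalues of $E^TE$. The identity \cite[(19.21.10)]{Car}, with third argument $1$, reads
$$2f(\sigma)=1+\frac12\int_0^\infty\Big(1+\frac{4\sigma^2}{1+r}\Big)\frac{dr}{\sqrt{\Delta(r)}}
=1+\int_0^{\pi/2}\frac{(1+4\sigma^2\sin^2\varphi)\cos\varphi}{\sqrt{1+\sigma^2\sin^22\varphi}}\,d\varphi ,$$
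where $r=\cot^2\varphi$. Average the last integral with its image under $\varphi\mapsto\pi/2-\varphi$, and put $x=\sin\varphi-\cos\varphi$. This gives \eqref{f1}.

Since $dR/dx=-2x\sigma^2a/R$, we have
\begin{equation}\label{aux}
\int_0^1\frac{2x\sigma^2a}{R}\,dx=\sqrt{1+\sigma^2}-1 .
\end{equation}
Hence $2h=\int_0^1\big(1+2\sigma^2a(1-2x)\big)R^{-1}dx-1$. Formula \eqref{f2} follows by integrating
$$\frac d{dx}\,\frac{x+2\sigma^2a\,x(1-x)}R=\frac{1+2\sigma^2a(1-2x)}R-\frac{2\sigma^2x^2(1-x)^2}{R^3}.$$

For \eqref{f3}, write $2f-2\sigma=1+\int_0^1R^{-1}dx+2\sigma\int_0^1(\sigma a/R-1)\,dx$, and split the last integrand with the weights $x$ and $1-x=a/(1+x)$. The first part is computed by \eqref{aux}. In the second part, use $2\sigma a(\sigma a/R-1)=\big((\sigma a+R)^{-2}-1\big)/R$.

Finally, $x^2/(1+x)^2\le1/4$, and the function $y^2(1+y^2)^{-3/2}$ increases from $0$ to $2/(3\sqrt3)<2/5$ and then decreases. This gives the first part of \eqref{hb}. The second follows from $\sigma^2a^2R^{-3}\le(1+\sigma^2(1-x)^2)^{-1/2}$.
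\end{proof}

\begin{lemma}\label{hyp}
Let $m(\tau)=f(B|\sinh\tau|)$. If $1\le B\le3$, the assumptions of Lemma \ref{ren} hold with $\lambda=1$. If $B\ge3$, the kernel $m(t-t')$ is of hyperbolic type.
\end{lemma}

\begin{proof}
\emph{The case $1\le B\le3$.} With $y=e^{-2\tau}$,
$$\tilde m(\tau)=\sqrt{y+B^2(1-y)^2/4}+e^{-\tau}h(B\sinh\tau),\qquad\tilde m(\infty)=B/2 .$$
By \eqref{hb}, the total increase of the second term is at most $1/10$. If $B\le\sqrt2$, the first term is non increasing in $\tau$, and \eqref{R} follows. Otherwise it decreases to $\sqrt{1-B^{-2}}$ and then increases to $B/2$. So it is enough to have $B/4+1/10\le\sqrt{1-B^{-2}}$. This holds at $B=\sqrt2$ and at $B=3$, hence in between by concavity.

\emph{The case $B\ge3$.} Let $\Psi(\tau)=B\cosh\tau-m(\tau)$, an even, continuous and integrable function. We prove that its Fourier transform is non negative. Since
$$m(t-t')=B\cosh t\cosh t'-B\sinh t\sinh t'-\Psi(t-t'),$$
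the form will then be non positive on the hyperplane $\sum c_i\cosh t_i=0$.

Formulas \eqref{f1} and \eqref{f3} extend holomorphically to $\re\sigma>0$, with the principal square root. Since $|R|^2\ge\big|1-|\sigma|^2a^2\big|$, the extension is continuous up to the imaginary axis, except at $\pm i$, where it grows at most logarithmically. For $0\le y<1$, $f(iy)$ is real. For $y>1$,
$$2\im f(iy)=\int_{\{a>1/y\}}\frac{2y^2a-1}{\sqrt{y^2a^2-1}}\,dx\ge2y\sqrt{1-1/y},$$
because $(2y^2a-1)^2-4y^2(y^2a^2-1)=1+4y^2(1-a)>0$. Thus
\begin{equation}\label{im}
\im f(iy)\ge(y-1)_+ .
\end{equation}

Next let $\re\sigma\ge0$ and $y=|\sigma|\ge3$. We have $|\sigma a+R|\ge1$, so the first factor under the integral in \eqref{f3} has modulus at most $1$. We also have
\begin{gather*}
|\sqrt{1+\sigma^2}-\sigma|\le\frac1{2y-1}\le\frac{0.6}y,\qquad
\int_0^{1/2}\frac{dx}{|R|}\le\frac12\Big(\frac{9y^2}{16}-1\Big)^{-1/2}\le\frac{0.75}y,\\
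\int_{1/2}^1\frac{dx}{|R|}\le\int_0^{3/4}\frac{da}{|1-y^2a^2|^{1/2}}\le\frac{\pi/2+\log(3y/2)}y .
\end{gather*}
Therefore
\begin{equation}\label{rem}
|f(\sigma)-\sigma|\le\frac{3.4+\log y}{2y}.
\end{equation}

For $\tau>0$ we have $\Psi(\tau)=Be^{-\tau}-(f(\sigma)-\sigma)$, with $\sigma=B\sinh\tau$. Let $\xi\ge0$. We apply Cauchy's theorem in the half-strip $\re\tau>0$, $0<\im\tau<\pi/2$, where $\Psi$ decays exponentially by \eqref{rem}:
$$\re\int_0^\infty\Psi(\tau)e^{i\xi\tau}d\tau=\int_0^{\pi/2}\im f(iB\sin\theta)\,e^{-\xi\theta}d\theta+e^{-\pi\xi/2}\re\int_0^\infty\Psi\Big(\tau+\frac{i\pi}2\Big)e^{i\xi\tau}d\tau .$$
The term $Be^{-\tau-i\pi/2}$ contributes $B\xi/(1+\xi^2)\ge0$ to the last real part. On the upper side of the strip, $\sigma=iB\cosh\tau$. By \eqref{im} and \eqref{rem}, the right-hand side is at least $e^{-\pi\xi/2}$ times
$$\int_0^{\pi/2}(B\sin\theta-1)\,d\theta-\int_0^\infty\frac{3.4+\log(B\cosh\tau)}{2B\cosh\tau}\,d\tau=B-\frac\pi2-\frac\pi{4B}\big(3.4+\log2B\big).$$
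This is increasing for $B\ge3$. At $B=3$ it exceeds $1.42-1.36>0$.
\end{proof}

We can now prove the first theorem.

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{red}, it suffices to check the assumptions of Lemma \ref{lor} or those of Lemma \ref{ren}.

In case (iii), $E(t,t')$ is a simple shear with $\sigma=|\gamma(t)-\gamma(t')|/2$, and Lemma \ref{eucl} applies.

In case (ii), take for $\lambda/\epsilon$ the largest eigenvalue of $\kappa$. Then $\tilde m$ is non increasing, and $\tilde m\ge1/(1+\epsilon)$ by \eqref{ker}. So Lemma \ref{ren} applies.

In case (i), $\kappa=A\oplus0$, where $A$ is a traceless $2\times2$ matrix. Since $A^2=-(\det A)Id$, we have $e^{\tau A}=S'(\tau)Id+S(\tau)A$, where $S''=-(\det A)S$, $S(0)=0$ and $S'(0)=1$. It follows that
$$4\sigma^2=\big(\operatorname{tr}(A^TA)-2\det A\big)S(\tau)^2 .$$
If $\det A\ge0$, then $\sigma$ has the form $B|\tau|$ or $B|\sin\lambda\tau|$. Lemma \ref{eucl} applies, with $x(t)=Bt$ or $x(t)=\frac B2e^{2i\lambda t}$. If $\det A=-\lambda^2<0$, then $\sigma=B|\sinh\lambda\tau|$, and $B\ge1$ because $\operatorname{tr}(A^TA)\ge2\lambda^2$. The two conditions of Section \ref{S4} are invariant under a rescaling of $\tau$, so Lemma \ref{hyp} concludes the proof.
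\end{proof}

\section{Proof of the existence of periodic solutions.}\label{S6}

From now on $\epsilon=1$. Let $\T=\R/2\pi\mathbb{Z}$. For a measure $\nu$ on $\T$, we write $\hat\nu_j=\int e^{-ij\theta}d\nu$. Define
$$M(\theta)=\frac1{4\pi}\int_{S_2}|e^{\theta\kappa_b}u|\,d\mu,\qquad M_j=\frac1{2\pi}\int_{-\pi}^\pi M(\theta)\cos j\theta\,d\theta .$$

\begin{lemma}\label{mode}
The function $M$ is smooth, even and $2\pi$-periodic, and $M\ge1$. If $b$ is large enough, there is an integer $k\ge2$ such that
\begin{equation}\label{Mk}
0<M_k\le\frac1{10},\qquad\sum_{|j|\ge2}(M_{jk})_+\le\frac{M_k}{16}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\kappa_b^3=-\kappa_b$, we have $e^{\theta\kappa_b}=Id+\sin\theta\,\kappa_b+(1-\cos\theta)\kappa_b^2$. This matrix preserves the form $u_1^2+u_2^2-u_3^2$, so it is the product of a rotation about $e_3$ and a Lorentz boost. Its singular values are thus $1$ and $\sqrt{1+\sigma^2}\pm\sigma$, where $\sqrt{1+\sigma^2}$ is its $(3,3)$ entry. Hence
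\begin{equation}\label{Mf}
\sqrt{1+\sigma^2}=1+b^2(1-\cos\theta),\qquad M(\theta)=1+b^2(1-\cos\theta)+h(\sigma).
\end{equation}
Only $h$ contributes to $M_j$ for $j\ge2$, so $M_j\le1/10$ by \eqref{hb}. Put $\theta=x/b$. By \eqref{hb}, $h(\sigma)\le C(1+x^2)^{-2/3}$ for $|x|\le\pi b$, uniformly in $b$. Dominated convergence gives
$$\lim_{b\to\infty}2\pi b\,M_2=\int_\R h\Big(\sqrt{x^2+x^4/4}\Big)dx>0 .$$
Thus $M_2>0$ for large $b$. As $M$ is smooth, we can choose $k\ge2$ maximizing $k^6M_k$. Then $M_{jk}\le j^{-6}M_k$, and $\sum_{|j|\ge2}j^{-6}<1/16$.
\end{proof}

We fix such $b$ and $k$. In the rest of the paper, $C$ depends only on them.

\subsection{An auxiliary fixed point problem.}

Let $c_0\in(0,1]$, to be chosen later. Let $\omega\ge2$ and let $\kappa$ be a constant traceless matrix. For $\zeta\in\mathbb{C}$ with $|\zeta|\le1/2$, and $c\in[-c_0,c_0]$, set
$$\Lambda(\theta)=1+\re(\zeta e^{ik\theta}),\qquad\Omega=\omega-c,\qquad L(t)=\Lambda(\Omega t),\qquad P=\frac{2\pi}{k\Omega}.$$
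The \emph{modulated problem} is \eqref{eq}-\eqref{bc} with the growth rate $\kappa:u\otimes u$ replaced by $\kappa:u\otimes u-\dot L/L$, in \eqref{vel} and in the zero order term of \eqref{eq}. Its coefficients are $P$-periodic, and for $\zeta=0$ it is the original problem. For the unknown $G=L\,\Pi(e^{-t\kappa})F$, it is \eqref{lag} with $Lg$ and $\ell/L$ in place of $g$ and $\ell$.

For compactness we allow measures. Define $\overline\PP$ like $\PP$, with probability measures in place of densities and $H^{-2}(S_2)$ in place of $L^1(S_2)$. The proofs of Lemmas \ref{wp} and \ref{mem} apply to the modulated problem with data in $\overline\PP$. One takes $K=|\kappa|+\sup|\dot L/L|$, solves in $H^{-2}$, and reads \eqref{old} in total variation.

To $F\in\overline\PP$ and $\zeta$ we associate
$$U(s,\theta)=\Lambda(0)\int_0^s\big\langle F(s'),|e^{\theta\kappa_b}u|\big\rangle\,ds' .$$
Here $\partial_sU$ has a positive lower bound, $U(0,\cdot)=0$ and $U(1,0)=\Lambda(0)$. So there is a unique $s_*\in(0,1]$ with $\max_\theta\big(U(s_*,\theta)-\Lambda(\theta)\big)=0$, and it depends continuously on $(F,\zeta)$. Put
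$$N=\frac1{2\pi M_0}\int_\T U(s_*,\theta)\,d\theta,\qquad z=\frac1{2\pi M_k}\int_\T U(s_*,\theta)e^{-ik\theta}d\theta,\qquad r=\max\Big(\re z,\frac N4\Big).$$
We define
$$\mathcal{T}(F,\zeta,c)=\Big(F(P),\ \operatorname{pr}\big[2M_k(z-r)\big],\ \operatorname{pr}\big[c-\im z\big]\Big).$$
Here $F(P)$ is the value at time $P$ of the solution of the modulated problem with datum $F$. The symbol $\operatorname{pr}$ denotes the nearest point projection onto $\{|\zeta|\le1/2\}$, respectively onto $[-c_0,c_0]$.

\begin{lemma}\label{fix}
The map $\mathcal{T}$ has a fixed point. Every fixed point gives a $P$-periodic solution $F\in C(\R;\PP)$ of the modulated problem, and satisfies $c\im z\le0$. If moreover
\begin{equation}\label{good}
|c|<c_0\quad\text{and}\quad\re z>N/4,
\end{equation}
then $\zeta=0$.
\end{lemma}

\begin{proof}
The map $\mathcal{T}$ is continuous from a closed convex set into itself. The functions $F(P)$ are bounded in $C^1([-1,1];H^{-2})$, and the probability measures form a compact subset of $H^{-2}$. Hence the range of $\mathcal{T}$ is relatively compact, and Schauder's theorem applies.

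A fixed point extends to a periodic solution on $\R$. Split $G$ as in the proof of Lemma \ref{red}, starting from a time $t_0$, and let $t_0\to-\infty$. By \eqref{old} we obtain
\begin{equation}\label{rep}
L(t)F(t,s)=\int_{-\infty}^tL(t')\,\Pi\big(e^{(t-t')\kappa}\big)\frac1{4\pi}\ p(t,s,dt'),
\end{equation}
where $p\ge0$ is the boundary measure of $\A_v$. The convergence at $-\infty$ is uniform in total variation, so $F\in C(\R;\PP)$.

The relation $c=\operatorname{pr}[c-\im z]$ implies $c\im z\le0$, and it implies $\im z=0$ if $|c|<c_0$. Under \eqref{good} we thus have $z=r$, whence $\zeta=0$.
\end{proof}

\subsection{The high frequency limit.}

We take $\kappa=\omega\kappa_b$ and consider a fixed point. We sort the segments according to the phase at which they were created. Define measures $q(t,s)$ on $\T$, even in $s$, by
$$\langle q,\varphi\rangle=\int_{-\infty}^tL(t')\,\varphi(\omega t'-ct)\,p(t,s,dt').$$
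From \eqref{rep} we get
\begin{gather}
\A_vq=c\,\partial_\theta q,\qquad q(t,\pm1)=L(t)\,\delta_{\Omega t},\label{q1}\\
L(t)\int_{S_2}|e^{\theta\kappa_b}u|F\,d\mu=(M*q)(\theta+\Omega t).\label{q2}
\end{gather}
Since $v$ is $P$-periodic, $q(t+P)$ is $q(t)$ rotated by $2\pi/k$. By parabolic regularity, $\langle q,\varphi\rangle$ is smooth in $(t,s)$ for smooth $\varphi$.

By \eqref{q2} with $\theta=0$, the mass $\rho=\langle q,1\rangle$ lies between $C^{-1}$ and $C$. We take $y=\int_0^s\rho\,ds'$ as a new variable, and we denote by $\bar y(t)$ its value at $s=1$. Set
$$\Gamma=q/\rho,\qquad\Phi=\int_0^sq\,ds'=\int_0^y\Gamma\,dy' .$$
The $\Gamma(t,y)$ are probability measures, even in $y$. Since $\partial_ty=\partial_s\rho-v\rho$, equations \eqref{q1}-\eqref{q2} give, for $|y|<\bar y(t)$,
\begin{gather}
\partial_t\Phi=\rho^2\partial_y\Gamma+c\,\partial_\theta\Phi,\qquad\partial_t\Gamma=\partial_y(\rho^2\partial_y\Gamma)+c\,\partial_\theta\Gamma,\qquad\rho=\frac{\Lambda}{M*\Gamma}(\Omega t),\label{g1}\\
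\Gamma(t,\bar y(t))=\delta_{\Omega t},\qquad\big(M*\Phi(t,\bar y(t))\big)(\Omega t)=\Lambda(\Omega t).\label{g2}
\end{gather}
The velocity $v$, which can be of order $\omega$, no longer appears.

By \eqref{q2}, $U(s,\cdot)=M*\Phi$ at time $0$. Hence $N$ is the zero of the function
\begin{equation}\label{Nz}
y\mapsto\max_\theta\big(M*\Phi(0,y)-\Lambda\big),
\end{equation}
and $z$ is the $k$-th Fourier coefficient of $\Phi(0,N)$. In particular $|z|\le N\le1/M_0\le1$, so $|2M_k(z-r)|\le2/5$. The fixed point therefore satisfies
\begin{equation}\label{zeta}
\zeta=2M_k(z-r).
\end{equation}

\begin{lemma}\label{lim}
Consider a sequence of fixed points with $\kappa=\omega_n\kappa_b$ and $\omega_n\to\infty$. Along a subsequence, $(\zeta_n,c_n)\to(\zeta,c)$. Moreover there exist $y_*\in[C^{-1},C]$ and probability measures $\Gamma(y)$, $0\le y\le y_*$, weakly continuous in $y$ and invariant under the rotation by $2\pi/k$, with the following properties. Put
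$$\Phi(y)=\int_0^y\Gamma\,dy',\quad\nu=\Phi(y_*),\quad V=\Lambda-M*\nu,\quad D(y)=\frac1{2\pi}\int_\T\Big(\frac{\Lambda}{M*\Gamma(y)}\Big)^2d\theta .$$
Then:
\begin{itemize}
\item[(a)] $\min V=0$, $N_n\to y_*$ and $z_n\to\hat\nu_k$;
\item[(b)] $\big|L_n(t)\,\kappa_b:\Sigma_n(t)-(M*\nu)'(\Omega_nt)\big|\le CV(\Omega_nt)+o(1)$, uniformly in $t$;
\item[(c)] $D(y)\,\frac d{dy}\langle\Gamma(y),\varphi\rangle=c\,\langle\Phi(y),\varphi'\rangle$ for every smooth $\varphi$;
\item[(d)] $\langle\Gamma(y_*),V\rangle=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y_n=\min_t\bar y_n(t)$, and extract a subsequence such that $(\zeta_n,c_n,y_n)\to(\zeta,c,y_*)$. By \eqref{g1}, the $j$-th Fourier coefficient of $\Gamma_n$, multiplied by $e^{-ijc_nt}$, solves $\partial_tH=\partial_y(\rho_n^2\partial_yH)$ in the strip $|y|<y_n$. By the theorem of Nash and Moser \cite{Mos}, such solutions have interior H\"older bounds depending only on their supremum and on the bounds for $\rho_n$. Moreover $\Gamma_n$ has period $2\pi/\Omega_n\to0$. Along a further subsequence, $\Gamma_n(t,y)$ therefore converges weakly to a limit $\Gamma(y)$ independent of time, uniformly in $t$ and locally uniformly in $|y|<y_*$. The limit is invariant under the rotation by $2\pi/k$. It follows that $\Phi_n(t,y_n)\to\nu$ weakly and $M*\Phi_n(t,y_n)\to M*\nu$ in $C^1(\T)$, uniformly in $t$.

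\emph{Proof of (a) and (b).} By \eqref{g2},
$$V(\Omega_nt)=\int_{y_n}^{\bar y_n(t)}\big(M*\Gamma_n(t,y)\big)(\Omega_nt)\,dy+o(1).$$
Since $1\le M\le\|M\|_\infty$, there are positive numbers $\eta_n\to0$ with
\begin{equation}\label{gap}
\bar y_n(t)-y_n-\eta_n\le V(\Omega_nt)\le\|M\|_\infty\big(\bar y_n(t)-y_n\big)+\eta_n .
\end{equation}
Hence $\min V=0$. The function \eqref{Nz} increases with slope at least $1$, and it is $o(1)$ at $y=y_n$. So $N_n-y_n\to0$, and (a) follows. Differentiating \eqref{q2} at $\theta=0$ gives
$$L_n(t)\,\kappa_b:\Sigma_n(t)=\big(M'*\Phi_n(t,\bar y_n(t))\big)(\Omega_nt).$$
Together with \eqref{gap}, this proves (b).

\emph{Proof of (c).} Let $\gamma_n=\langle\Gamma_n,\varphi\rangle$, and denote by $[\,\cdot\,]$ the average over a period $2\pi/\Omega_n$. By \eqref{g1},
\begin{equation}\label{gam}
\partial_t\gamma_n=\partial_y(\rho_n^2\partial_y\gamma_n)-c_n\langle\Gamma_n,\varphi'\rangle,\qquad\big[\rho_n^2\partial_y\gamma_n\big]=c_n\big[\langle\Phi_n,\varphi'\rangle\big].
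\end{equation}
Multiply the first equation by $\chi^2\gamma_n$, with $\chi\in C_c^\infty(-y_*,y_*)$, and average. We find that $\big[\int\chi^2|\partial_y\gamma_n|^2dy\big]$ is bounded. Use now $\vartheta=\Omega_nt\in\T$ as a variable. Then $\partial_y\gamma_n$ converges weakly in $L^2_{loc}$ to $\frac d{dy}\langle\Gamma,\varphi\rangle$, while $\rho_n$ converges locally uniformly to $\Lambda(\vartheta)/(M*\Gamma(y))(\vartheta)$. Passing to the limit in the second equation gives (c) for $y<y_*$. Since $C^{-1}\le D\le C$, the family $\Gamma$ extends to $y=y_*$, and (c) holds there too.

\emph{Proof of (d).} Take $\varphi=V$ and set
$$w_n=\Big(\gamma_n-\|M\|_\infty(y-y_n)_+-\eta_n\Big)_+ .$$
By \eqref{g2} and \eqref{gap}, $w_n$ vanishes at $y=\bar y_n(t)$. We extend it by zero to all $y\ge0$. The functions $w_n$ and their supports are uniformly bounded. Let $\chi\ge0$ be a $C^1$ function of $y\ge0$, and multiply the first equation of \eqref{gam} by $\chi w_n$. We have $\partial_y\gamma_n=0$ at $y=0$, and $|\partial_y\gamma_n-\partial_yw_n|\le\|M\|_\infty$ where $w_n>0$. Therefore
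\begin{equation}\label{en}
\frac12\frac d{dt}\int_0^\infty\chi w_n^2\,dy+\int_0^{\bar y_n(t)}\chi\rho_n^2|\partial_yw_n|^2dy\le C_\chi\Big(1+\int_0^\infty|\partial_yw_n|\,dy\Big).
\end{equation}
With $\chi=1$, averaging gives $\big[\int|\partial_yw_n|^2dy\big]\le C$. So $[w_n]$ is bounded in $H^1(0,\infty)$, and a subsequence converges uniformly to a continuous function $w$. For $y<y_*$ we have $w=\langle\Gamma,V\rangle$.

Now let $\chi$ vanish in a neighbourhood of $[0,y_*]$. For large $n$, $\int\chi w_n^2\,dy=0$ at the times when $\bar y_n(t)=y_n$. There is such a time in every period. Integrating \eqref{en} from it gives $\sup_t\int\chi w_n^2\,dy\le C_\chi/\Omega_n$. Hence $w=0$ for $y>y_*$, and (d) follows by continuity.
\end{proof}

\begin{lemma}\label{tor}
In the situation of Lemma \ref{lim}, $\langle\nu,V\rangle\le C|c|$. If $c\ne0$ and $V\not\equiv0$, then $c\,\langle\nu,\Lambda'\rangle<0$.
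\end{lemma}

\begin{proof}
By (c) and (d), $\langle\Gamma(y),V\rangle\le C|c|$ for all $y$. Integration gives the first claim.

For the second, put $H(t,y)=\langle\Gamma(y),V(\cdot+ct)\rangle\ge0$. By (c), $D$ is $C^1$ on $[0,y_*]$, and
$$D\,\partial_yH=c\,\langle\Phi(y),V'(\cdot+ct)\rangle,\qquad\partial_y(D\,\partial_yH)=\partial_tH .$$
The function $H$ is periodic in $t$, with positive mean. By the strong maximum principle it is positive for $0<y<y_*$. By (d), $H(0,y_*)=0$. Hopf's lemma gives $\partial_yH(0,y_*)<0$, that is, $c\langle\nu,V'\rangle<0$. Finally $\langle\nu,M'*\nu\rangle=0$ because $M'$ is odd, so $\langle\nu,V'\rangle=\langle\nu,\Lambda'\rangle$.
\end{proof}

\subsection{End of the proof.}

\begin{proof}[Proof of Theorem \ref{T2}]
Consider a sequence of fixed points as in Lemma \ref{lim}. By \eqref{zeta} and (a), the limit satisfies $\zeta=2M_k(\hat\nu_k-r)$, with $r=\max(\re\hat\nu_k,y_*/4)$. Since $\nu$ is invariant under the rotation by $2\pi/k$,
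$$V=V_0-2M_kr\cos k\theta-\sum_{|j|\ge2}M_{jk}\hat\nu_{jk}e^{ijk\theta}$$
for some constant $V_0$. In particular $V\not\equiv0$. Integrating $V(1+\cos k\theta)\ge0$ gives $V_0\ge M_kr$.

Suppose that $\re\hat\nu_k\le y_*/4$. Then $r=y_*/4$. As $\nu$ has mass $y_*$, \eqref{Mk} gives
$$\langle\nu,V\rangle=V_0y_*-2M_kr\re\hat\nu_k-\sum_{|j|\ge2}M_{jk}|\hat\nu_{jk}|^2\ge M_ky_*^2\Big(\frac14-\frac18-\frac1{16}\Big).$$
We have $y_*\ge C^{-1}$, and the constants $C$ do not depend on $c_0$. We fix $c_0$ so small that this lower bound contradicts $\langle\nu,V\rangle\le Cc_0$. With this choice, $r=\re\hat\nu_k>y_*/4$.

It follows that $\Lambda=1-2M_k(\im\hat\nu_k)\sin k\theta$, and so $\langle\nu,\Lambda'\rangle=-2kM_kr\im\hat\nu_k$. If $c\ne0$, Lemma \ref{tor} gives $c\im\hat\nu_k>0$. This is impossible, since $c_n\im z_n\le0$ by Lemma \ref{fix}. Hence $c=0$. Thus \eqref{good} holds for large $n$, and therefore $\zeta_n=0$.

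We now have $L_n=1$ and $(M*\nu)'=-V'$. Let $C$ be the constant in (b). The function $V\ge0$ is periodic, has a zero, and does not vanish identically. By Gronwall's lemma, neither $V'\le CV$ nor $-V'\le CV$ can hold everywhere. By (b),
$$\limsup_n\ \min_t\ \kappa_b:\Sigma_n(t)<0<\liminf_n\ \max_t\ \kappa_b:\Sigma_n(t).$$

These conclusions hold along a subsequence of any sequence of fixed points with $\omega_n\to\infty$. Hence there are $\omega_0,\delta_0>0$ such that, for $\omega\ge\omega_0$ and $\kappa=\omega\kappa_b$, every fixed point satisfies \eqref{good} and \eqref{osc}.

It remains to perturb $\kappa$. Fix $\omega\ge\omega_0$. The map $\mathcal{T}$ is jointly continuous in $(F,\zeta,c,\kappa)$, and its range stays in a compact set when $\kappa$ is bounded. As $\kappa\to\omega\kappa_b$, its fixed points therefore approach the set of fixed points for $\omega\kappa_b$. Conditions \eqref{good} and \eqref{osc} are open, so they hold at all fixed points when $\kappa$ lies in a neighbourhood of $\omega\kappa_b$. By Lemma \ref{fix}, a fixed point exists and has $\zeta=0$. It is a periodic solution of the original problem. We take for $\mathcal{O}$ the union of these neighbourhoods.
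\end{proof}

\begin{remark}
The condition of Lemma \ref{lor} is sharp along the family $\omega\kappa_b$. By \eqref{f2} and \eqref{hb}, $h\le\min(\sigma^2/30,1/10)\le(\sqrt{1+\sigma^2}-1)/10$, so \eqref{Mf} gives $M_1<0$ for every $b>0$. If $M_j\le0$ for all $j\ge2$, then $m$ is of hyperbolic type, and \eqref{conv} holds for every $\omega$. Otherwise some $k$ satisfies \eqref{Mk}, and the proof above gives non constant periodic solutions for all large $\omega$.
\end{remark}

\section{Bibliography}

\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
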